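\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\br}{br}

\title[Breadth-Critical Tangles]{A Short Proof of the Connectivity Theorem
for Breadth-Critical Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
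Li and Chen proved that there is a sequence $(s_0,s_1,\ldots)$ for which
a breadth-critical tangle of order at least $k$ forces a matroid to be
$(s_0,\ldots,s_{k-2})$-connected, as conjectured by Brettell, Jowett,
Oxley, Semple, and Whittle. We give a short proof that deletes or
contracts just one element and needs no linking theorem. It also
replaces their doubly exponential bound $s_i$ by $i+(81^i-1)/8$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Tangles originate in the work of Robertson and Seymour~\cite{RS91} on
graph minors, and were studied for matroids by
Dharmatilake~\cite{Dha96}. A tangle locates a highly connected part of a
matroid, and one would like to discard the rest of the matroid by passing
to a minor. To measure how much of the tangle survives, Brettell, Jowett,
Oxley, Semple, and Whittle~\cite{BJOSW25} defined its \emph{breadth}. They
called a tangle \emph{breadth-critical} if its breadth drops in every
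proper minor in which it generates a tangle of the same order. Precise
definitions are in Section~\ref{sec:preliminaries}.

The connectivity function of a matroid $M$ is
\[
 \lambda_M(A)=r_M(A)+r_M(E(M)\setminus A)-r(M).
\]
We call $M$ \emph{$(s_0,\ldots,s_t)$-connected} if, whenever
$\lambda_M(A)=i\le t$, one of $A$ and $E(M)\setminus A$ has at most $s_i$
elements. Brettell et al.\ showed that a breadth-critical tangle of order
at least four forces $(0,1,4)$-connectivity, and they conjectured an
analogue for all orders. Li and Chen~\cite[Theorem~1.2]{LC26} proved the
conjecture: for every $k\ge2$, a breadth-critical tangle of order at
least $k$ forces $(s_0,\ldots,s_{k-2})$-connectivity, where
$s_i=i+a_{2i}$, $a_0=0$, and, for $t\ge1$,
\begin{equation}\label{eq:old}
 a_t=\max\Bigl\{3a_{t-1},\
 c_t+\binom{2^{c_t}}{2}\bigl((2t+1)2^{2t+1}-1\bigr)\Bigr\},
 \qquad c_t=\frac{3^t-1}{2}.
\end{equation}

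We prove their theorem with smaller constants.

\begin{theorem}\label{thm:main}
Put $\sigma_i=i+(81^i-1)/8$ for $i\ge0$. If $k\ge2$ and a finite matroid
$M$ has a breadth-critical tangle of order at least $k$, then $M$ is
$(\sigma_0,\ldots,\sigma_{k-2})$-connected.
\end{theorem}

Corollary~\ref{cor:old} checks that $\sigma_i\le s_i$ for every $i$.

We keep the outer frame of~\cite{LC26}, which is to bound, by induction
on connectivity, the size of a weak set $H$ that avoids a witness for the
breadth. The main step there shrinks a titanic set to bounded size. It
uses Tutte's linking theorem, the intertwining theorem of Chen and
Whittle~\cite{CW14}, and a small certificate of titanicity in an
auxiliary matroid. We avoid this step altogether. Take any element $e$ of
$H$. Criticality implies that, in each of $M\setminus e$ and $M/e$, the
set $H\setminus\{e\}$ is covered by three sets of lower connectivity. By
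the Bixby--Coullard inequality, each of the nine intersections of a set
from one cover with a set from the other lies in a subset of $H$ of lower
connectivity in $M$. Induction then bounds $|H|$.

The use of this inequality within an induction on connectivity is
modelled on the proof by Geelen, Gerards, Robertson, and
Whittle~\cite{GGRW03} that the excluded minors for branch-width $k$ have
bounded size. Geelen~\cite{Gee25} recently used the same inequality to
show that any element can be removed so that no tangle splits. His result
concerns uniqueness of the tangle in the minor, whereas we also need its
existence and its breadth. These come from Theorem~\ref{thm:transfer}, a
single-element version of~\cite[Theorem~4.2]{LC26} for which we give a
short direct proof. Its hypothesis is a form of the titanic condition
of~\cite{RS91,GGW09}.

Section~\ref{sec:preliminaries} contains the definitions and two standard
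rank inequalities, with proofs. In Section~\ref{sec:transfer} we carry a
tangle to a single-element minor, and in Section~\ref{sec:bounds} we
prove Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:preliminaries}

Matroids are finite, and our notation follows Oxley~\cite{Oxley11}. We
abbreviate $X\cup\{e\}$ to $X+e$ and $X\setminus\{e\}$ to $X-e$. The
function $\lambda_M$ is submodular, is invariant under complementation
and under duality, and satisfies $0\le\lambda_M(X)\le|X|$. If $N$ is a
minor of $M$, then $\lambda_N(X\cap E(N))\le\lambda_M(X)$ for all
$X\subseteq E(M)$; see~\cite[Section~8.2]{Oxley11}.

Part~(ii) of the next lemma is the Bixby--Coullard
inequality~\cite[Lemma~8.5.3]{Oxley11}.

\begin{lemma}\label{lem:inequalities}
Let $e$ be an element of a matroid $M$.
\begin{enumerate}
\item If $N\in\{M\setminus e,M/e\}$, $A\subseteq E(N)$, and
$e\in H\subseteq E(M)$, then
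\[
 \lambda_N(A)+\lambda_M(H)\ge\lambda_N(A\cap H)+\lambda_M(A\cup H).
\]
\item If $X,Y\subseteq E(M)-e$, then
\[
 \lambda_{M\setminus e}(X)+\lambda_{M/e}(Y)
 \ge\lambda_M(X\cap Y)+\lambda_M((X\cup Y)+e)-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E(M)$ and $r=r_M$. For~(i), duality lets us assume that
$N=M\setminus e$. Since $e\in H$, submodularity of $r$ gives
\begin{align*}
 r(A)+r(H)&\ge r(A\cap H)+r(A\cup H),\\
 r(E(N)\setminus A)+r(E\setminus H)
 &\ge r(E(N)\setminus(A\cap H))+r(E\setminus(A\cup H)).
\end{align*}
Add these and subtract $r(N)+r(M)$. For~(ii), add the inequalities
\begin{align*}
 \lambda_{M\setminus e}(X)&\ge r(X)+r(E\setminus(X+e))-r(M),\\
 \lambda_{M/e}(Y)&\ge r(Y+e)+r(E\setminus Y)-r(M)-1,
\end{align*}
and apply submodularity to the first terms on the right and to the second
terms on the right.
\end{proof}

The remaining definitions are those of~\cite{BJOSW25,LC26}.

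\begin{definition}\label{def:tangle}
For $q\ge2$, a family $\cT$ of subsets of $E(M)$ is a \emph{tangle of
order $q$} in $M$ if
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item every $A\in\cT$ has $\lambda_M(A)<q-1$;
\item $\cT$ contains $A$ or $E(M)\setminus A$ whenever
$\lambda_M(A)<q-1$;
\item no three members of $\cT$, repetitions allowed, cover $E(M)$;
\item no member of $\cT$ has the form $E(M)-f$ with $f\in E(M)$.
\end{enumerate}
A subset of a member of $\cT$ is called \emph{$\cT$-weak}.
\end{definition}

\begin{remark}\label{rem:union}
If $X,Y\in\cT$, then $\cT$ contains every $Z\subseteq X\cup Y$ with
$\lambda_M(Z)<q-1$. This follows from~(T2), since~(T3) forbids
$E(M)\setminus Z\in\cT$.
\end{remark}

Let $\cT$ be a tangle of order $q$ in $M$. Its \emph{tangle matroid}
$M_\cT$ is the matroid of rank $q-1$ on $E(M)$ with rank function
\[
 \rho(X)=\min\bigl(\{q-1\}\cup\{\lambda_M(A):X\subseteq A\in\cT\}\bigr);
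\]
see~\cite{GGRW06,BJOSW25}. Call $U\subseteq E(M)$ \emph{$\cT$-uniform} if
$M_\cT|U$ is a spanning uniform restriction of $M_\cT$, that is, if
$|U|\ge q-1$ and $\rho(X)=\min\{q-1,|X|\}$ for all $X\subseteq U$. Any
basis of $M_\cT$ is an example. The \emph{breadth} $\br_M(\cT)$ is the
largest size of a $\cT$-uniform set, and a $\cT$-uniform set of that size
is a \emph{witness}.

If a minor $N$ of $M$ has exactly one tangle $\cS$ of order $q$ that
contains $\{X\cap E(N):X\in\cT\}$, then $\cT$ \emph{generates} $\cS$ in
$N$. We call $\cT$ \emph{breadth-critical} if $\br_N(\cS)<\br_M(\cT)$
whenever $\cT$ generates a tangle $\cS$ in a proper minor $N$.

\begin{lemma}\label{lem:uniform}
Let $\cT$ be a tangle of order $q$ in $M$. A set $U\subseteq E(M)$ with
$|U|\ge q-1$ is $\cT$-uniform if and only if $|A\cap U|\le\lambda_M(A)$
for every $A\in\cT$.
\end{lemma}

\begin{proof}
If $U$ is $\cT$-uniform and $A\in\cT$, then
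$\min\{q-1,|A\cap U|\}=\rho(A\cap U)\le\lambda_M(A)<q-1$, so
$|A\cap U|\le\lambda_M(A)$. Conversely, the stated condition gives
$\rho(X)\ge\min\{q-1,|X|\}$ for all $X\subseteq U$, and the opposite
inequality holds in every matroid of rank $q-1$.
\end{proof}

\section{Tangles in single-element minors}
\label{sec:transfer}

To carry a tangle to a minor, we lift each set in the minor to a set in
$M$ of no larger connectivity, changing it only inside a fixed weak set.

\begin{theorem}\label{thm:transfer}
Let $\cT$ be a tangle of order $q$ in $M$, let $H$ be $\cT$-weak, let
$e\in H$, and let $N\in\{M\setminus e,M/e\}$. Suppose that $H-e$ is not a
union $X_1\cup X_2\cup X_3$ with $\lambda_N(X_j)<\lambda_M(H)$ for all
$j$. Then $\cT$ generates a tangle $\cS$ of order $q$ in $N$, and every
$\cT$-uniform set disjoint from $H$ is $\cS$-uniform.
\end{theorem}

\begin{proof}
Fix $F\in\cT$ containing $H$. Call $A\subseteq E(N)$ \emph{heavy} if
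$\lambda_N(A\cap H)\ge\lambda_M(H)$. By hypothesis, if at most three
subsets of $E(N)$ cover $H-e$, then one of them is heavy. For
$A\subseteq E(N)$, put
\[
 \widehat A=
 \begin{cases}
  A\cup H&\text{if $A$ is heavy},\\
  A\setminus H&\text{otherwise}.
 \end{cases}
\]
Then $A$ and $\widehat A$ agree outside $H$, and
\begin{equation}\label{eq:lift}
 \lambda_M(\widehat A)\le\lambda_N(A).
\end{equation}
For heavy $A$, this is Lemma~\ref{lem:inequalities}(i). If $A$ is not
heavy, then $B=E(N)\setminus A$ is heavy and
$\widehat A=E(M)\setminus\widehat B$, so
$\lambda_M(\widehat A)=\lambda_M(\widehat B)\le\lambda_N(B)=\lambda_N(A)$.

Define
\[
 \cS=\{A\subseteq E(N):\lambda_N(A)<q-1
 \text{ and $A\setminus H$ is $\cT$-weak}\}.
\]
Since $\widehat A\subseteq(A\setminus H)\cup F$,
Remark~\ref{rem:union} and~\eqref{eq:lift} show that
$\widehat A\in\cT$ for every $A\in\cS$.

We check that $\cS$ is a tangle of order $q$. Axiom~(T1) holds by
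definition. If $\lambda_N(A)<q-1$, then, by~\eqref{eq:lift}, $\cT$
contains $\widehat A$ or $E(M)\setminus\widehat A$. In the first case
$A\in\cS$, and in the second $E(N)\setminus A\in\cS$. This is~(T2). If
$A_1,A_2,A_3\in\cS$ cover $E(N)$, then one of them is heavy, so the
members $\widehat A_1,\widehat A_2,\widehat A_3$ of $\cT$ cover $H$ as
well as $E(M)\setminus H$. This is impossible, which proves~(T3).
For~(T4), suppose that $A=E(N)-f$ lies in $\cS$, where $f\in E(N)$. If
$f\in H$, then $\widehat A\cup F=E(M)$. If $f\notin H$, then $A$ covers
$H-e$ and is therefore heavy, so $\widehat A=E(M)-f$. Both outcomes
contradict the axioms for $\cT$.

If $X\in\cT$, then $\lambda_N(X-e)\le\lambda_M(X)<q-1$, so $X-e\in\cS$.
Let $\cS'$ be any tangle of order $q$ in $N$ that contains $X-e$ for all
$X\in\cT$. Each $A\in\cS$ is contained in $(\widehat A-e)\cup(F-e)$, so
$A\in\cS'$ by Remark~\ref{rem:union}. Thus $\cS\subseteq\cS'$. Each of
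these tangles contains exactly one of $A$ and $E(N)\setminus A$ whenever
$\lambda_N(A)<q-1$, so they are equal. Hence $\cT$ generates $\cS$.

Finally, let $U$ be $\cT$-uniform and disjoint from $H$. For every
$A\in\cS$, Lemma~\ref{lem:uniform} and~\eqref{eq:lift} give
\[
 |A\cap U|=|\widehat A\cap U|\le\lambda_M(\widehat A)\le\lambda_N(A).
\]
By Lemma~\ref{lem:uniform} again, $U$ is $\cS$-uniform.
\end{proof}

\section{Bounds on weak sets and separations}
\label{sec:bounds}

Put $g_t=(9^t-1)/8$. This sequence is increasing, with $g_0=0$,
$g_t=9g_{t-1}+1$, and $\sigma_i=i+g_{2i}$.

\begin{proposition}\label{prop:weak}
Let $\cT$ be a breadth-critical tangle in $M$ with witness $U$. If $H$ is
$\cT$-weak and disjoint from $U$, then $|H|\le g_{\lambda_M(H)}$.
\end{proposition}

\begin{proof}
We use induction on $t=\lambda_M(H)$. We may assume that $H$ is nonempty;
choose any $e\in H$. Neither $M\setminus e$ nor $M/e$ satisfies the
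hypothesis of Theorem~\ref{thm:transfer}, since otherwise $\cT$ would
generate a tangle of breadth at least $|U|=\br_M(\cT)$ in a proper minor.
Therefore
\[
 H-e=X_1\cup X_2\cup X_3=Y_1\cup Y_2\cup Y_3,
\]
where $\lambda_{M\setminus e}(X_j)\le t-1$ and
$\lambda_{M/e}(Y_\ell)\le t-1$ for all $j$ and $\ell$. In particular
$t\ge1$, which settles the case $t=0$.

For each pair $(j,\ell)$, Lemma~\ref{lem:inequalities}(ii) gives
\[
 \lambda_M(X_j\cap Y_\ell)+\lambda_M((X_j\cup Y_\ell)+e)\le2t-1.
\]
So one of the two sets on the left has connectivity at most $t-1$. Being
a subset of $H$, it is $\cT$-weak and disjoint from $U$, and by induction
it has at most $g_{t-1}$ elements. In either case
$|X_j\cap Y_\ell|\le g_{t-1}$. The nine sets $X_j\cap Y_\ell$ cover
$H-e$, so $|H|\le9g_{t-1}+1=g_t$.
\end{proof}

The last step is the same as in~\cite{LC26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
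Let $\cT$ be a breadth-critical tangle of order $q\ge k$ in $M$, with
witness $U$, and suppose that $\lambda_M(A)=i\le k-2$. By~(T2), after
replacing $A$ by its complement if necessary, we have $A\in\cT$.
Lemma~\ref{lem:uniform} gives $|A\cap U|\le i$. The complement of
$A\setminus U$ is the union of $E(M)\setminus A$ and $A\cap U$, so
submodularity gives
\[
 \lambda_M(A\setminus U)\le\lambda_M(A)+\lambda_M(A\cap U)\le2i.
\]
Applying Proposition~\ref{prop:weak} to $A\setminus U$, we conclude that
$|A|\le i+g_{2i}=\sigma_i$.
\end{proof}

\begin{corollary}\label{cor:old}
Theorem~\ref{thm:main} holds with $\sigma_i$ replaced by $s_i=i+a_{2i}$,
where $(a_t)$ is given by~\eqref{eq:old}.
\end{corollary}

\begin{proof}
It suffices to show that $g_t\le a_t$. Both are zero for $t=0$. For
$t\ge1$ we have $c_t\ge t$, so $\binom{2^{c_t}}{2}\ge4^{t-1}$. Also
$(2t+1)2^{2t+1}-1\ge4^{t+1}$. Hence $a_t\ge16^t>g_t$.
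\end{proof}

\begin{remark}
Criticality was used only for the minors $M\setminus e$ and $M/e$.
Theorem~\ref{thm:main} therefore holds under the weaker assumption that
the tangle generates no tangle of the same or larger breadth in a
single-element deletion or contraction. For breadth-critical tangles, as
observed in~\cite[Corollary~5.2]{LC26}, the results of~\cite{BJOSW25}
allow the first three bounds to be replaced by $0$, $1$, and $4$.
\end{remark}

\end{document}
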